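\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\ci}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\Gs}{\mathcal{G}^s}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Anc}{Anc}
\DeclareMathOperator{\Desc}{Desc}
\DeclareMathOperator{\Scc}{Scc}

\title{Identifiability of total effects from summary causal graphs:\\ beyond common adjustment, and undecidable in general}
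\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A summary causal graph records which time series cause which others, but not at which lags. It is known when a total effect can be computed from such a graph with one adjustment set common to all underlying causal graphs. We ask when the effect is identifiable by any means, under causal sufficiency, consistency throughout time and positivity, and without faithfulness. We prove that all total effects are identifiable if and only if the graph has no directed cycle of length two, whatever longer cycles it contains. We then prove that, for graphs with exactly one cycle of length two, identifiability of $P(y_t\mid do(x_{t-\gamma}))$ is undecidable, for every fixed lag $\gamma$. Hence no checkable condition is both necessary and sufficient, and no calculus is both sound and complete.
\end{abstract}

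\section{Introduction}
Before the effect of an intervention is estimated from observational data, one has to know that the observed distribution determines it \citep{Pearl2000}. For time series, the causal knowledge at hand is often limited to a summary causal graph (SCG), which has one vertex per series and may contain cycles. Many full-time causal graphs (FTCGs) share the same SCG, and they may disagree about the effect.

\citet[Theorem~2]{Assaad2024} gave sufficient conditions for identifying $P(y_t\mid do(x_{t-\gamma}))$ from an SCG, and asked for necessary and sufficient ones. \citet{Yvernes2025a,Yvernes2025b} characterized the effects, including those of multiple interventions, that have an adjustment or backdoor set common to all candidate FTCGs. In particular, the conditions of \citet{Assaad2024} are complete for common adjustment. \citet{Belciug2025} simplified these conditions. These results leave open whether an effect can be identified in another way. Under the extra assumption of faithfulness, \citet{Loranchet2025} determined which instantaneous edges can be oriented from an SCG and the distribution.

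We answer the question of \citet{Assaad2024} under their own assumptions. Our first result (Theorem~\ref{thm:suff}) shows that common adjustment misses many identifiable effects: cycles of length three or more never prevent identification on their own. Our second and main result (Theorem~\ref{thm:undec}) shows that the requested characterization does not exist in any checkable form: one cycle of length two makes the problem undecidable.

Section~\ref{sec:prelim} fixes the terminology and Section~\ref{sec:setup} states the problem. Sections~\ref{sec:suff} and~\ref{sec:undec} contain the two results, Section~\ref{sec:disc} discusses applications, and Section~\ref{sec:concl} concludes. The proofs are in the Supplementary Material.

\section{Preliminaries}\label{sec:prelim}
\paragraph{Graph notions}
We write $\Par$, $\Anc$ and $\Desc$ for parents, ancestors and descendants, the last two including the vertex itself, and we put $\Scc(X)=\Anc(X)\cap\Desc(X)$. A \emph{root} has no parent and a \emph{sink} has no child. A \emph{2-cycle} $V\rightleftarrows W$ consists of the edges $V\to W$ and $W\to V$ with $V\neq W$. A distribution is \emph{Markov} to a directed acyclic graph (DAG) if it is the product of the conditional distributions of the vertices given their parents.

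\paragraph{Causal graphs in time series}
Let $\mathcal V$ be a finite set of time series, each with values in a finite set of arbitrary size, and fix a maximal lag $\gamma_{\max}\ge1$. An FTCG is a DAG on the variables $V_t$ ($V\in\mathcal V$, $t\in\mathbb Z$) whose edges have the form $V_{t-\ell}\to W_t$ with $0\le\ell\le\gamma_{\max}$. Its SCG $\Gs$ has the edge $V\to W$ when some such edge is present, and the FTCG is then a \emph{candidate} for $\Gs$. We keep the assumptions of \citet{Assaad2024}.

\begin{assumption}[Causal sufficiency and positivity]\label{ass:1}
Each variable $V_t$ is drawn from a strictly positive kernel given its parents in the FTCG, using noise that is independent across variables.
\end{assumption}
\begin{assumption}[Consistency throughout time]\label{ass:2}
The edges into $V_t$ and its kernel $k_V$ do not depend on $t$.
\end{assumption}

A \emph{model} for $\Gs$ is a candidate FTCG together with such kernels. The product $\prod_Vk_V$ is the transition kernel of a Markov chain of order $\gamma_{\max}$, whose unique stationary law is the observed distribution $P$. An intervention leaves the earlier time slices unchanged and replaces the kernels of the intervened variables by constants.

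\section{Problem setup}\label{sec:setup}
We use the standard notion of identifiability \citep{Pearl2000}.

\begin{definition}[Identifiability]\label{def:id}
Let $\mathbf X$ and $\mathbf Y$ be disjoint finite sets of temporal variables. The total effect $P(\mathbf y\mid do(\mathbf x))$ is \emph{identifiable} in $\Gs$ if any two models for $\Gs$ with the same distribution $P$ give it the same value.
\end{definition}

This holds exactly when one do-free formula, possibly with case distinctions, is valid for every candidate FTCG. Such a formula clearly implies identifiability. Conversely, an identifiable effect is given by the truncated factorization in the first of the finitely many candidates to which $P$ is Markov.

\begin{problem}
Given $\Gs$, two series $X$ and $Y$ and a lag $\gamma\ge0$, determine whether $P(y_t\mid do(x_{t-\gamma}))$ is identifiable in $\Gs$.
\end{problem}

\noindent\textbf{Remarks}
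\begin{enumerate}
\item One may ask for more, such as a common adjustment set or a common do-calculus derivation. \citet{Yvernes2025c} compare these notions for general collections of graphs. All our statements concern Definition~\ref{def:id}.
\item\label{rem:pad} To refute identifiability it is enough to give two models that use only some edges of $\Gs$. For each edge $V\to W$ of $\Gs$, append to $V_t$ a new independent uniform sign, and append to $W_t$ a noisy copy of the value of that sign at time $t-1$. Every edge of $\Gs$ is then a real dependence in both models. So it does not matter whether a kernel is allowed to ignore a parent.
\item Our proofs of identifiability also apply to real-valued series with positive densities, if identities are read almost everywhere and ranges of operators are replaced by their closures. Our counterexamples become real-valued when each value is spread over an interval. Only the last sentence of Theorem~\ref{thm:undec} needs finite state spaces.
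\end{enumerate}

\section{Identifiability beyond common adjustment}\label{sec:suff}
\subsection{Sufficient conditions for identifiability}

\begin{theorem}[Identifiability in SCG]\label{thm:suff}
Under Assumptions~\ref{ass:1} and~\ref{ass:2}, $P(\mathbf y\mid do(\mathbf x))$ is identifiable in $\Gs$ if every series $X$ that occurs in $\mathbf X$ satisfies one of the following conditions:
\begin{enumerate}
\item $\Scc(X)$ contains no 2-cycle;
\item $X$ lies on no 2-cycle, and there are no distinct $V,W\in\Scc(X)\setminus\{X\}$ with $V\to X\to W$ and $V\to W$.
\end{enumerate}
\end{theorem}

For comparison, when $\gamma\ge2$ and $X\in\Anc(Y)$, a common adjustment set for $P(y_t\mid do(x_{t-\gamma}))$ exists only if $\Scc(X)=\{X\}$ \citep[Theorem~1]{Belciug2025}.

Both of our theorems rest on comparing two descriptions of one time slice. A \emph{factorization} of a positive distribution on a finite set of variables $\W$ is a DAG on $\W$ to which it is Markov, such that each kernel $k_v=P(v\mid\Par(v))$ really depends on every parent. Deleting the unused edges of a DAG does not change the kernels, and we always do so tacitly.

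\begin{definition}[Conflict]
Let $G_1$ and $G_2$ be directed graphs with the same vertices. A \emph{conflict at $X$} for $(G_1,G_2)$ consists of a set of vertices $\W\ni X$ and two factorizations of one distribution on $\W$, with DAGs $H_1\subseteq G_1$ and $H_2\subseteq G_2$, whose kernels at $X$ differ. It is \emph{minimal} if $|\W|$ is as small as possible.
\end{definition}

\begin{lemma}\label{lem:slice}
Let $G$ be the subgraph of $\Gs$ induced by $\Scc(X)$. If there is no conflict at $X$ for $(G,G)$, then $P$ determines $k_X$. If this holds for every intervened series, the total effect is identifiable.
\end{lemma}

The next lemma takes the place of faithfulness. Comparing two DAGs by removing their common sinks is a device also used by \citet{Chickering2002}.

\begin{lemma}\label{lem:rigid}
Let $H_1$ and $H_2$ be the DAGs of two factorizations of one distribution.
\begin{itemize}
\item[(i)] Two vertices with no common child in $H_1$ are adjacent in $H_1$ if and only if they are dependent given all other vertices. Hence two vertices with no common child in either DAG are adjacent in both or in neither.
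\item[(ii)] If $v$ is a sink of $H_1$ but not of $H_2$, then $w\to v$ in $H_1$ and $v\to w$ in $H_2$ for some $w$.
\item[(iii)] In a minimal conflict, no vertex has the same parents in $H_1$ and $H_2$, and no vertex is a sink of both.
\end{itemize}
\end{lemma}

\subsection{Adjustment set}
Under Condition~1, an adjustment set can be read from $P$ with $O(|\mathcal V|^3)$ independence queries. Let $\mathcal B_t$ consist of all variables at times $t-\gamma_{\max},\dots,t-1$ and of the variables $V_t$ with $V\in\Anc(X)\setminus\Scc(X)$. For $V\in R\subseteq\Scc(X)$, let $M_R(V)$ be the set of $W\in R\setminus\{V\}$ such that $V_t$ and $W_t$ are dependent given $\mathcal B_t$ and the other series of $R$ at time $t$.

\begin{proposition}\label{prop:adj}
Suppose that $\Scc(X)$ contains no 2-cycle. Start with $R=\Scc(X)$. Choose $V\in R$ with $M_R(V)\subseteq\Par(V,\Gs)$; such a $V$ exists. If $V\ne X$, delete it from $R$ and repeat. Once $X$ is chosen,
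\[
\mathcal B_{t-\gamma}\cup\{W_{t-\gamma}:W\in M_R(X)\}
\]
is a valid adjustment set for $P(y_t\mid do(x_{t-\gamma}))$, unless it contains $Y_t$, in which case the effect is $P(y_t)$.
\end{proposition}

\begin{example}
Let $\Gs$ be the cycle $X\to Y\to Z\to X$ with self-loops on $X$ and $Z$. \citet[Section~5.3]{Assaad2024} list $P(y_t\mid do(x_{t-1}))$ among their non identifiable examples, because $Z_{t-1}$ is a confounder in one candidate and a mediator in another. This rules out common adjustment, but the effect is identifiable. By Lemma~\ref{lem:rigid}(i), one adjusts for $\mathcal B_{t-1}$, and also for $Z_{t-1}$ exactly when $X_t$ and $Z_t$ are dependent given $Y_t$ and $\mathcal B_t$.
\end{example}

\subsection{Non identifiable examples}
\begin{proposition}\label{prop:two}
If $X\rightleftarrows Z$ in $\Gs$, then $P(z_t\mid do(x_t))$ is not identifiable. Neither is $P(y_t\mid do(x_{t-\gamma}))$, for any $\gamma\ge1$ and any $Y\in\Desc(X)\setminus\{X,Z\}$.
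\end{proposition}

Together with Theorem~\ref{thm:suff}, this gives two exact criteria.

\begin{corollary}\label{cor:exact}
\emph{(i)} All total effects are identifiable in $\Gs$ if and only if $\Gs$ has no 2-cycle.

\emph{(ii)} Let $\gamma\ge1$, let $X$ lie on no triangle of the skeleton of $\Gs$, and let $Y\ne X$ not form a 2-cycle with $X$. Then $P(y_t\mid do(x_{t-\gamma}))$ is identifiable if and only if $X\notin\Anc(Y)$ or $X$ lies on no 2-cycle.
\end{corollary}

A 2-cycle can also affect a series that does not lie on it.

\begin{example}
Let $\Gs$ have the edges $Z\to X\to Y$ and $Y\rightleftarrows Z$. Let the time slices be independent, and let $X_t,Y_t,Z_t$ be a Markov chain of uniform signs with consecutive correlations $1/2$. The order $X,Y,Z$ gives $\Ex[Y_t\mid do(x_t)]=x_t/2$. The order $Z,X,Y$ also uses only edges of $\Gs$, and gives $2x_t/5$. So the second clause of Condition~2 cannot be dropped.
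\end{example}

\section{Undecidability in SCG}\label{sec:undec}
\subsection{Main result: no necessary and sufficient condition}

\begin{theorem}[Undecidability in SCG]\label{thm:undec}
Fix any $\gamma\ge0$ and $\gamma_{\max}\ge1$. Under Assumptions~\ref{ass:1} and~\ref{ass:2}, no algorithm decides, given $\Gs$, $X$ and $Y$, whether $P(y_t\mid do(x_{t-\gamma}))$ is identifiable in $\Gs$. This remains true for SCGs with exactly one 2-cycle. Moreover, the set of identifiable instances is not recursively enumerable.
\end{theorem}

The number of 2-cycles is optimal by Corollary~\ref{cor:exact}(i). The last assertion means that every sound calculus with mechanically checkable derivations misses some identifiable effect. \citet{Kivva2026} showed that one such calculus, the do-calculus, is incomplete for a different problem, in which the graph is known and several input distributions are given.

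\subsection{Steps of the reduction}
A \emph{presentation} consists of a finite alphabet with two distinguished letters $0$ and $\omega$, and finitely many equations between nonempty words. A \emph{solution} maps the letters into a semigroup with zero, sends $0$ to the zero and satisfies the equations. The presentation is \emph{null} if every solution sends $\omega$ to zero. It is \emph{finitely non-null} if some solution in a finite semigroup does not. We use the following theorem of \citet{Gurevich1984}, which is also stated as the Main Lemma of \citet{Gurevich1982}.
\begin{quote}
\emph{No decidable set of presentations contains all the null ones and none of the finitely non-null ones.}
\end{quote}

Word problems were used by \citet{Li2023} and \citet{Kuhne2022} to prove that conditional independence implication is undecidable. The closest earlier result is that of \citet{Li2024}, who proved undecidability for the independences implied by a pair of DAGs. These constructions rely on functional dependencies between variables, which positivity forbids. We use identities between conditional expectation operators instead, and our examples come from small perturbations of the uniform distribution.

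A distribution or kernel that depends on a parameter $\eps$, on state spaces that do not, is \emph{flat} if it tends to the uniform one as $\eps\to0$. It is then positive for small $\eps$. A family of orthogonal projections $(E_i)$ \emph{satisfies} the statement $i\ci j$ if $E_iE_j=0$, and the statement $i\ci j\mid k$ if $E_iE_j=E_iE_kE_j$.

\begin{lemma}\label{lem:words}
From a presentation one can compute a finite set $I$, distinct $p,q\in I$, and statements $\sigma_1,\dots,\sigma_m$ of these two forms, each on distinct elements of $I$, with the following properties.
\begin{itemize}
\item[(a)] If the presentation is null, all orthogonal projections $(E_i)_{i\in I}$ that satisfy the statements have $E_pE_q=0$.
\item[(b)] If it is finitely non-null, there is a flat distribution $\mu$ of sign vectors $(U_i)_{i\in I}$ under which each $U_i$ is uniform, each statement holds as an independence, and $\Ex_\mu[g(U_p)f(U_q)]=\eps^3$ for some coordinate functions $f$ and $g$.
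\end{itemize}
\end{lemma}

The second step packs these statements into two DAGs.

\begin{lemma}\label{lem:pair}
From a presentation one can compute DAGs $D_1$ and $D_2$ on a common vertex set $\U$, and $X,O\in\U$, such that $X$ is a root of $D_1$, $O$ is a root of $D_2$, $\Par(X,D_2)=\{O\}$, and the following holds.
\begin{itemize}
\item[(a)] If the presentation is null, then $X\ci O$ in every positive distribution Markov to $D_1$ and $D_2$.
\item[(b)] If it is finitely non-null, then $X$ and $O$ are dependent in some such distribution.
\end{itemize}
\end{lemma}

An SCG admits many DAGs on a time slice, and not just two prescribed ones. The third step builds a graph in which every conflict comes from $D_1$ and $D_2$.

\begin{lemma}\label{lem:embed}
From $D_1$ and $D_2$ one can compute a directed graph $G$ that contains $X$ and $O$, has exactly one 2-cycle, and has the following properties.
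\begin{itemize}
\item[(a)] If $X\ci O$ in every positive distribution Markov to $D_1$ and $D_2$, there is no conflict at $X$ for $(G,G)$.
\item[(b)] Otherwise, some distribution in which $X$ and $O$ are dependent has two factorizations along subgraphs of $G$, such that $X$ is a root in the first and is not an ancestor of $O$ in the second.
\end{itemize}
\end{lemma}

The SCG of Theorem~\ref{thm:undec} is $G$ with one more vertex $Y$, the edge $O\to Y$ and a self-loop on $Y$.

\section{Discussion on applications}\label{sec:disc}
\textbf{Control loops.} Suppose that a process acts on a sensor, the sensor on a controller, and the controller on the process, with self-loops allowed and no other edges. At lags $\gamma\ge2$, the effect of the controller on the process has no common adjustment set. Theorem~\ref{thm:suff} identifies it at every lag, and Proposition~\ref{prop:adj} gives the estimand. With finite data, the adjustment set has to be selected by independence tests, whose errors we do not study.

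\textbf{Thermoregulation.} In the SCG drawn by \citet[Section~6]{Assaad2024}, the living room and the kitchen form a 2-cycle. By Proposition~\ref{prop:two}, the effect of the living room on the office is therefore not identifiable at any lag $\gamma\ge1$, by adjustment or otherwise. The identifiability asserted there holds only at lag $0$.

\section{Conclusion}\label{sec:concl}
An SCG without 2-cycles identifies every total effect, while for SCGs with one 2-cycle identifiability is undecidable. A complete and checkable criterion must therefore restrict the graphs, as in Corollary~\ref{cor:exact}, the formulas, as in common adjustment, or the distributions. Our reduction uses unfaithful distributions and state spaces of unbounded size; when the sizes are prescribed, the problem is decidable, as the proof of Theorem~\ref{thm:undec} shows. We have not characterized the effects that have a common do-calculus derivation.

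\appendix
\section{Supplementary Material}
\subsection{Proofs of Section~\ref{sec:suff}}

\begin{proof}[Proof of Lemma~\ref{lem:slice}]
Two models with the same $P$ have the same transition kernel. If a set of series is closed under taking parents in $\Gs$, the product of its kernels is a marginal of the transition kernel, so it is the same in both models. Apply this to $\Anc(X)$ and to $\Anc(X)\setminus\Scc(X)$, and divide. The product $\prod_{V\in\Scc(X)}k_V$ is thus the same in both models. If the kernels $k_X$ differ, fix the past and the series outside $\Scc(X)$ at values where they still differ. This gives a conflict.

The law of an intervened slice given its past is the transition kernel divided by the kernels of the intervened variables. This proves the second claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
(i) The vertices $v$ and $w$ are independent given the rest exactly when $P$ is the product of a function free of $v$ and a function free of $w$. If they are not adjacent and have no common child, no kernel involves both, so $P$ has this form. If $v\to w$ and there is no common child, then $k_w$ is the only kernel that involves both. Independence would give $k_w=\alpha\beta$ with $\alpha$ free of $w$ and $\beta$ free of $v$. Then $k_w=\beta/\sum_w\beta$ would not depend on its parent $v$.

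(ii) Let $w$ be the last child of $v$ in a topological order of $H_2$. Then $v$ and $w$ have no common child in either DAG. By (i) they are adjacent in $H_1$, where $v$ is a sink.

(iii) If $v$ has the same parents in both DAGs, both of its kernels equal $P(v\mid\Par(v))$, and so $v\ne X$. Cancel this kernel from the two products, and fix $v$ at a value for which the kernels at $X$ still differ. The result is a conflict on $\W\setminus\{v\}$, contrary to minimality. A common sink has the same parents in both DAGs by (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
By Lemma~\ref{lem:slice}, it suffices to show that a minimal conflict at $X$ inside $\Scc(X)$ violates both conditions. The DAG $H_1$ has a sink, so Lemma~\ref{lem:rigid}(ii) and (iii) give a 2-cycle, and Condition~1 fails. By (iii), some edge $V\to X$ lies in exactly one of the two DAGs. Either the other DAG contains $X\to V$, or by (i) the vertices $V$ and $X$ have a common child. So Condition~2 fails.
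\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:adj}]
Delete the unused edges of the true FTCG, and let $H$ be its instantaneous part on $\Scc(X)$. Suppose that $R$ is closed under taking parents in $H$, as it is at the start. The law of the series of $R$ at time $t$ given $\mathcal B_t$ is then $\prod_{V\in R}k_V$, and the proof of Lemma~\ref{lem:rigid}(i) applies with $\mathcal B_t$ added to the conditioning set.

If $V$ is a sink of $H[R]$, then $M_R(V)$ is its set of parents in $H$, so $V$ may be chosen. Otherwise the last child of $V$ in $H[R]$ lies in $M_R(V)$. This child is not a parent of $V$ in $\Gs$, as there is no 2-cycle, so $V$ may not be chosen. Hence only sinks are deleted and $R$ stays closed under parents. The final set contains all parents of $X_{t-\gamma}$ and none of its descendants.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Give $X_t$ and $Z_t$ one coordinate each, forming a pair of uniform signs with correlation $1/2$, independently over time. This law is generated both by $X_t\to Z_t$ and by $Z_t\to X_t$. When the sign of $X_t$ is set to $1$, the sign of $Z_t$ has mean $1/2$ in the first model and $0$ in the second. With Remark~\ref{rem:pad}, this proves the first claim.

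For the second, take a directed path in $\Gs$ from some $W\in\{X,Z\}$ to $Y$ that does not return to $\{X,Z\}$. The sequence $Z_{t-\gamma}\to X_{t-\gamma+1}\to Z_{t-\gamma+2}\to\cdots$ visits $W$ at time $t-1$ or $t$. Continue from there along the path, with lag $1$ or $0$ on its first edge and lag $0$ on the others, so as to end at $Y_t$. For each edge of the resulting path, give the series at its head a new coordinate. At every time, this coordinate is the preceding one, at the chosen lag, multiplied by an independent sign of mean $1/2$. Both FTCGs are acyclic and the path avoids $X_{t-\gamma}$. After the intervention, the last coordinate of $Y_t$ has nonzero mean in the first model and mean zero in the second.
\end{proof}

Corollary~\ref{cor:exact} follows at once from Theorem~\ref{thm:suff} and Proposition~\ref{prop:two}, since the effect is $P(y_t)$ when $X\notin\Anc(Y)$.

\subsection{Proof of Lemma~\ref{lem:words}}
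\paragraph{Construction}
Adjoining an identity to a semigroup preserves its zero. We may therefore work with monoids and add a letter $1$ that stands for the identity. Introduce a letter for each prefix of each word in the equations, and write an equation $a=c$ between letters as $a1=c$. All equations then have the form $ab=c$. Replace $aa=c$ by $a1=a'$ and $aa'=c$, with a new letter $a'$, so that $a\ne b$ in every equation.

Take an object $*$, two objects $a^-,a^+$ for each letter $a$, and three objects $r_0,r_1,r_2$ for each equation $r$. The following ordered pairs of objects are the \emph{arrows}, each labelled by a letter:
\begin{itemize}
\item $(u,u)$, $(*,u)$ and $(u,*)$, with label $1$, for each object $u$;
\item $(a^-,a^+)$, with label $a$, for each letter $a$;
\item $(r_0,r_1)$, $(r_1,r_2)$ and $(r_0,r_2)$, with labels $a$, $b$ and $c$, for each equation $r\colon ab=c$;
\item for each arrow $(u,v)$ of the previous item, with label $d$, the arrows $(u,d^-)$ and $(d^+,v)$ with label $1$, and $(u,d^+)$ with label $d$.
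\end{itemize}
Since $a\ne b$ in each equation, if $(u,v)$ and $(v,u)$ are both arrows then both have label $1$. Note also that $(\omega^+,\omega^-)$ is not an arrow.

A triple of objects $(u,v,w)$, not necessarily distinct, is a \emph{triangle} if $(u,v)$, $(v,w)$ and $(u,w)$ are arrows whose labels $a,b,c$ are such that $ab=c$ is an equation of the presentation or has the form $1c=c$ or $c1=c$. Let $I$ be the set of pairs $(u,n)$ with $u$ an object and $n\in\mathbb Z_4$. Put $p=(\omega^-,0)$ and $q=(\omega^+,3)$. The statements are
\begin{align}
&(u,n)\ci(w,n+2)\mid(v,n+1)&&\text{for every triangle $(u,v,w)$ and every $n$},\label{s1}\\
&(0^-,n)\ci(0^+,n+1)&&\text{for every $n$},\label{s2}\\
&p\ci q\mid(\omega^+,1).\label{s3}
\end{align}

\paragraph{Proof of (a)}
Let the projections act on $\mathcal H$. On $\mathcal H^{\mathbb Z_4}$ define $(F_uh)_n=E_{(u,n)}h_n$ and $(\Sigma h)_n=h_{n+1}$. Put $g_{uv}=F_u\Sigma F_v$, $z_u=g_{uu}$ and $z=z_*$. By \eqref{s1}, $g_{uv}g_{vw}=F_u\Sigma^2F_w$ for every triangle. The triples $(u,u,w)$ and $(u,w,w)$ are triangles whenever $(u,w)$ is an arrow. Hence
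\begin{equation}\label{eq:g}
z_ug_{uw}=g_{uw}z_w\quad\text{for every arrow},\qquad g_{uv}g_{vw}=g_{uw}z_w\quad\text{for every triangle}.
\end{equation}
In particular $g_{u*}g_{*u}=z_u^2$ and $g_{*u}g_{u*}=z^2$. Also, $z_u^2=F_u\Sigma^2F_u$ is self-adjoint, because $\Sigma$ is unitary and $\Sigma^4=1$.

Consider the monoid of operators that commute with $z$. Identify $\alpha$ with $\beta$ when $\alpha z^k=\beta z^{k'}$ for some $k,k'\ge0$. This is a congruence, and the quotient is a monoid with zero. For an arrow $(u,v)$, let $[u,v]$ be the class of $\ell_{uv}=g_{*u}g_{uv}g_{v*}$, which commutes with $z$ by \eqref{eq:g}.

For a triangle, \eqref{eq:g} gives $\ell_{uv}\ell_{vw}=\ell_{uw}z^3$, so $[u,v][v,w]=[u,w]$. If $(u,v)$ has label $1$, then $(*,u,v)$ is a triangle, so $\ell_{uv}=z^3$ and $[u,v]=1$. If $(u,v)$ is one of the three arrows of an equation and has label $d$, then
\[
[u,v]=[u,d^+][d^+,v]=[u,d^-][d^-,d^+]=[d^-,d^+].
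\]
Finally, $[0^-,0^+]=0$ by \eqref{s2}. So $a\mapsto[a^-,a^+]$ is a solution of the presentation.

As the presentation is null, $\ell_{\omega^-\omega^+}z^k=0$ for some $k$. Multiplying by $g_{\omega^-*}$ on the left and by $g_{*\omega^+}$ on the right gives $g_{\omega^-\omega^+}z_{\omega^+}^{k+4}=0$. A self-adjoint operator has the same range as its positive powers, so $g_{\omega^-\omega^+}z_{\omega^+}^2=0$. One block of this operator is $E_pE_{(\omega^+,1)}E_q$, which equals $E_pE_q$ by \eqref{s3}.

\paragraph{Proof of (b)}
Take a solution in a finite monoid that does not send $\omega$ to zero. Let $\pi(a)$ be the matrix of left multiplication by $a$ on the real vector space whose basis is the set of nonzero elements, the zero of the monoid being the zero vector. Then $\pi$ respects the equations, $\pi(1)$ is the identity, $\pi(0)=0$, and $\pi(\omega)$ has an entry equal to $1$. For each arrow $(u,v)$ with label $a$ and each $n$, put
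\[
R_{(u,n),(v,n+1)}=\eps\pi(a),\qquad R_{(u,n),(v,n+2)}=\eps^2\pi(a).
\]
Put $R_{pq}=\eps^3\pi(\omega)$ and $R_{ji}=R_{ij}^\top$, and let $R_{ij}=0$ for all other $i\ne j$. The two observations on opposite arrows made above show that these definitions are consistent. We have $R_{ij}=0$ for each statement $i\ci j$, and $R_{ij}=R_{ik}R_{kj}$ for each statement $i\ci j\mid k$.

Let $\mu$ have the following density with respect to the uniform law of the sign vectors $(\xi_i)_{i\in I}$:
\[
1+\sum_{\{i,j\}}\xi_i^\top R_{ij}\xi_j+\sum_{(i\ci j\mid k)}\Big[(\xi_i^\top R_{ik}\xi_k)(\xi_k^\top R_{kj}\xi_j)-\xi_i^\top R_{ij}\xi_j\Big].
\]
The last sum runs over the conditional statements. Each bracket averages to zero over any one of its three variables. Distinct conditional statements involve distinct sets $\{i,j,k\}$: in \eqref{s1} the second coordinates determine the order, and the set in \eqref{s3} would require the arrow $(\omega^+,\omega^-)$. So each $U_i$ is uniform, each pair has density $1+\xi_i^\top R_{ij}\xi_j$, and the triple of a conditional statement has density $(1+\xi_i^\top R_{ik}\xi_k)(1+\xi_k^\top R_{kj}\xi_j)$. All statements therefore hold. The law $\mu$ is flat, and $\Ex_\mu[U_pU_q^\top]=\eps^3\pi(\omega)$. \qed

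\subsection{Two lemmas on flat distributions}
The first lemma is a form of the known fact that local correlations span the no-signalling ones \citep{Pironio2005}. The second is in the spirit of the analysis of latent variable models near the uniform distribution by \citet{Evans2018}. In both proofs, kernels are written as densities with respect to the uniform law.

\begin{lemma}\label{lem:local}
Let $K(a_1,\dots,a_n\mid b_1,\dots,b_n)$ be a flat kernel on sign vectors such that, for each $i$, $\sum_{a_i}K$ does not depend on $b_i$. Then $K=\Ex\prod_ik_i(a_i\mid b_i,\Lambda)$ for flat kernels $k_i$ and a variable $\Lambda$ that is uniform on a finite set depending only on the state spaces.
\end{lemma}
\begin{proof}
Expand $K$ in monomials of the signs. By hypothesis, a monomial that occurs and contains no coordinate of $a_i$ contains no coordinate of $b_i$. So
$K=1+\sum_\chi\theta_\chi\prod_{i\in J_\chi}\chi_i(a_i,b_i)$,
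where $J_\chi\neq\emptyset$, each $\chi_i$ has mean zero in $a_i$, and $\theta_\chi\to0$. Let $M$ be the number of monomials of this form. Choose numbers $t_{\chi,i}$, $i\in J_\chi$, of equal absolute value and with product $M\theta_\chi$. They tend to zero.

Let $\Lambda$ consist of a uniform choice of $\chi$ and, for every monomial, a uniform family of signs $(s_{\chi,i})_{i\in J_\chi}$ with product $1$. For the chosen $\chi$, put $k_i=1+t_{\chi,i}s_{\chi,i}\chi_i$ if $i\in J_\chi$, and $k_i=1$ otherwise. The product of the signs over a nonempty proper subset of $J_\chi$ has mean zero. Given $\chi$, the mean of $\prod_ik_i$ is therefore $1+M\theta_\chi\prod_i\chi_i$. Averaging over $\chi$ gives $K$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $P$ be a flat distribution on a disjoint union $\W_1\cup\W_2$, whose marginal on $\W_a$ is Markov to a DAG $H_a$ for $a=1,2$. Add to $H_1\cup H_2$ a root $\Lambda_{vw}$ with children $v$ and $w$, for each $v\in\W_1$ and $w\in\W_2$. For small $\eps$, $P$ is the marginal of a positive distribution Markov to this DAG. The state spaces of the new roots depend only on those of the old variables.
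\end{lemma}
\begin{proof}
For each variable $v$, fix a basis of the functions of $v$ with uniform mean zero. The products $\chi=\prod_{v\in J_\chi}\chi_v$ of such functions, over subsets $J_\chi$ of the variables, form a basis of all functions. Call $\chi$ \emph{mixed} if $J_\chi$ meets both $\W_1$ and $\W_2$. A density is determined by its two marginals and its mixed coefficients.

For each mixed $\chi$, choose a tree on $J_\chi$ all of whose edges join $\W_1$ to $\W_2$. Put an independent uniform sign on each edge $vw$ of the tree and store it in $\Lambda_{vw}$. Let $s_{\chi,v}$ be the product of the signs on the edges of this tree at $v$. The product of the $s_{\chi,v}$ over $J_\chi$ is $1$, and over a nonempty proper subset it has mean zero. Let $k_v$ be the kernel of $v$ in $H_1$ or $H_2$, which is flat. Replace it by
\[
k_v+\sum_{\chi\text{ mixed},\ v\in J_\chi}t_{\chi,v}\,s_{\chi,v}\,\chi_v .
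\]
Here $t_{\chi,v}$ is a parameter $\theta_\chi$ at one chosen vertex of $J_\chi$, and a constant $t_0>0$ at the others. We fix $t_0$ so that the new kernels are positive whenever all $k_v\ge1/2$ and all $|\theta_\chi|\le t_0$.

Distinct vertices of one set $\W_a$ use independent signs of mean zero, so both marginals are unchanged. The mixed coefficients of the new law are polynomials in the $k_v$ and $\theta$. When all $k_v=1$, its density is
$1+\sum_\chi t_0^{|J_\chi|-1}\theta_\chi\chi+O(|\theta|^2)$.
So at $k_v=1$ and $\theta=0$ the mixed coefficients vanish, and their Jacobian in $\theta$ is invertible. The mixed coefficients of $P$ tend to zero. By the implicit function theorem, a small $\theta$ matches them when $\eps$ is small.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:pair}}
\paragraph{Construction}
Take $I$, $p$, $q$ and $\sigma_1,\dots,\sigma_m$ from Lemma~\ref{lem:words}. Below, $i$ ranges over $I$ and $l$ over $\{1,\dots,m\}$. Put
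\[
\W_1=\{A_1,A_2,A_3,B_0,B_1,\dots,B_m\},\qquad \W_2=\{U_i,\ C_{l,i},\ N_l,\ L,\ L'\}.
\]
The set $\U$ consists of $\W_1$, $\W_2$, three vertices $X,O,\Lambda$, and a vertex $\Lambda_{vw}$ for each $v\in\W_1$ and $w\in\W_2$. Write $A=(A_1,A_2,A_3)$, $U=(U_i)_i$, $N=(N_l)_l$, $C=(C_{l,i})_{l,i}$, $C_l=(C_{l,i})_i$ and $C_{\bullet i}=(C_{l,i})_l$.

The DAG $D_1$ starts with the path $X\to A_1\to A_2\to A_3\to O$. The other vertices form the groups below. Each group carries a complete DAG, and each of its vertices has as parents $X$, $O$ and the vertices listed.
\[
\begin{array}{l|ccccccc}
\text{group}&U&\Lambda&N&C_{\bullet i}&B_0&B_l&\{L,L'\}\cup\{\Lambda_{vw}\}\\\hline
\text{parents}&A_1,A_2&\text{none}&A_2,A_3,\Lambda&U_i,\Lambda&U_p&N_l&\text{all other vertices}
\end{array}
\]

The DAG $D_2$ has the edge $O\to X$, and $O$ and $X$ are parents of all other vertices. Its remaining edges are as follows.
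\begin{itemize}
\item On $\W_1$, the path $A_1\to B_0\to A_2\to B_1\to\dots\to B_m\to A_3$.
\item On each $C_l$, a DAG whose only constraint is $\sigma_l$. If $\sigma_l$ is $i\ci j\mid k$ (or $i\ci j$), take a complete DAG whose order starts with $k,i,j$ (or $i,j$), and delete the edge from $i$ to $j$.
\item Edges from $C_{\bullet i}$ and $L$ to $U_i$, and from $C_{l,q}$ and $L'$ to $N_l$.
\item Edges from $\Lambda_{vw}$ to $v$ and $w$, and from every other vertex to $\Lambda$.
\end{itemize}

\paragraph{Proof of (a)}
Let $P$ be positive and Markov to both DAGs, and condition on a value of $(X,O)$. By $D_1$, the sequence $A_1,A_2,A_3$ is still a Markov chain, and
\begin{equation}\label{eq:d1}
U\ci(A_3,N)\mid A_2,\qquad A_2\ci B_l\mid N_l,\qquad B_0\ci A_3\mid U_p,\qquad C_{l,i}\ci U\mid U_i .
\end{equation}
In $D_2$, each $\Lambda_{vw}$ has one child in $\W_1$ and one in $\W_2$. So the marginal on each $\W_a$ is Markov to the subgraph induced on $\W_a$. In particular $C_1,\dots,C_m,L,L'$ are independent, $C_l$ satisfies $\sigma_l$, and
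\begin{equation}\label{eq:d2}
A_2\ci A_3\mid B_l,\qquad A_1\ci A_3\mid B_0,\qquad U\ci N_l\mid C_{l,q},\qquad U_i\ci C_l\mid C_{l,i}.
\end{equation}

Let $\E_Z$ denote conditional expectation given $Z$, an orthogonal projection on the functions of mean zero. Then $Z\ci Z'$ is equivalent to $\E_Z\E_{Z'}=0$, and $Z\ci Z'\mid Z''$ implies $\E_Z\E_{Z'}=\E_Z\E_{Z''}\E_{Z'}$. Put $E_i=\E_{U_i}$ and $T_l=\E_U\E_{C_l}$. The last statements of \eqref{eq:d2} and \eqref{eq:d1} give
\begin{equation}\label{eq:inter}
E_iT_l=\E_{U_i}\E_{C_l}=\E_{U_i}\E_{C_{l,i}}=\E_U\E_{C_{l,i}}=T_l\E_{C_{l,i}} .
\end{equation}
The range of $T_l$ is thus invariant under every $E_i$. On this range the $E_i$ satisfy $\sigma_l$, because the $\E_{C_{l,i}}$ do. So the restrictions of the $E_i$ to the intersection $\mathcal H$ of these ranges are orthogonal projections that satisfy all the statements. By Lemma~\ref{lem:words}(a), $E_pE_q$ vanishes on $\mathcal H$.

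For each $l$, \eqref{eq:d1} and \eqref{eq:d2} give
\[
\E_U\E_{A_3}=\E_U\E_{A_2}\E_{B_l}\E_{A_3}=\E_U\E_{A_2}\E_{N_l}\E_{B_l}\E_{A_3}=\E_U\E_{N_l}\E_{B_l}\E_{A_3}=T_l\E_{C_{l,q}}\E_{N_l}\E_{B_l}\E_{A_3}.
\]
Hence the range of $\E_U\E_{A_3}$ lies in $\mathcal H$, and by \eqref{eq:inter} it is fixed by $E_q$. It follows that
$\E_{U_p}\E_{A_3}=E_pE_q\E_U\E_{A_3}=0$,
and therefore $\E_{A_1}\E_{A_3}=\E_{A_1}\E_{B_0}\E_{U_p}\E_{A_3}=0$.

We have shown that $A_1\ci A_3\mid(X,O)$. By $D_1$,
\[
P(x,a_1,a_3,o)=P(x\mid a_1)\,P(a_1,a_3)\,P(o\mid a_3).
\]
By positivity, $P(a_1,a_3)$ is a function of $a_1$ times a function of $a_3$. Summing over $a_1$ and $a_3$ gives $X\ci O$.

\paragraph{Proof of (b)}
Take $\mu$, $f$ and $g$ from Lemma~\ref{lem:words}(b). Consider the Markov chain of uniform signs
\[
X,\ A_1,\ B_0,\ A_2,\ B_1,\ \dots,\ B_m,\ A_3,\ O
\]
with consecutive correlations $\eps^{m+5}$. In this chain $X$ and $O$ are dependent, and $(X,A,O)$ is Markov to the initial path of $D_1$. We use this law for $(X,A,O)$. All other vertices have $X$ and $O$ as parents in both DAGs, so we may define them separately for each of the four values of $(X,O)$. Fix such a value. The conditional law $Q$ of $\W_1$ is a Markov chain within $O(\eps^{m+5})$ of the uniform law.

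\emph{Kernels for $D_1$.} Put
\[
\alpha=\eps^{-4}\big(\Ex_Q[B_0\mid A_1,A_2]-\Ex_Q[B_0]\big),\qquad \bar a=A_2-\Ex_Q[A_2],\qquad\tau=\Ex_Q[\alpha\bar a].
\]
Both $\alpha$ and $\tau$ are $O(\eps^{m+1})$. Given $A$, draw $U$ from $\mu(u)(1+\alpha f(u_q))$. Let $B_0$ be a sign with mean $\Ex_Q[B_0]+\eps g(U_p)$. Its mean given $A$ is $\Ex_Q[B_0]+\eps^4\alpha$, as under $Q$.

Let the $N_l$ be signs, and let $B_l$ be a sign with mean $\eps N_l$. Define a kernel $\nu(n\mid a_2,a_3)$ by requiring that, for each $J\subseteq\{1,\dots,m\}$, the mean of $\prod_{l\in J}n_l$ be $\eps^{-|J|}\Ex_Q[\prod_{l\in J}B_l\mid a_2,a_3]$. This kernel is flat. If $N$ is drawn from $\nu$, then $(B_1,\dots,B_m)$ has the same law given $A$ as under $Q$. Since $A_2$ is binary, we can write
\[
\Ex_Q[\nu(n\mid A_2,A_3)\mid A_2]=\nu_0(n)+\bar a\sum_l\beta_l(n).
\]
Here $\nu_0$ is a flat distribution, and $\beta_l$ collects the monomials whose smallest index is $l$. Thus $\sum_{n_l}\beta_l=0$ and $\beta_l\to0$.

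Define kernels from $U$ to $C$ by
\[
S_0(c\mid u)=\prod_l\mu(c_l),\qquad S_l(c\mid u)=\mathbf 1[c_l=u]\prod_{l'\ne l}\mu(c_{l'}),\qquad S=(1-m\eps)S_0+\eps\sum_lS_l .
\]
Given $A$ and $U$, draw $(N,C)$ from
\[
K(n,c\mid a_2,a_3,u)=\nu(n\mid a_2,a_3)\,S+\sum_l\beta_l(n)\Big[\bar a\,(S_l-S)+\frac{\tau}{\eps}f(c_{l,q})\,(S-\eps S_l)\Big].
\]
The function $S-\eps S_l$ is a combination of the $S_{l'}$ with $0\le l'\le m$ and $l'\ne l$, under which $f(c_{l,q})$ has mean zero. So $\sum_cK=\nu$, and $K$ is a flat kernel.

We check the hypothesis of Lemma~\ref{lem:local}. First, $\sum_nK=S$ does not depend on $(a_2,a_3)$. Second, as a function of $(u,c)$, $K$ is a combination of the $S_{l'}$ and of the $f(c_{l,q})S_{l'}$ with $l'\ne l$. The terms with $l'=0$ do not involve $u$. In the others, $u_i$ and $c_{l',i}$ occur only in the factor $\mathbf 1[c_{l',i}=u_i]$. So the sum of $K$ over $c_{\bullet i}$ does not depend on $u_i$. Lemma~\ref{lem:local} now provides $\Lambda$ and flat kernels for $N$ and the $C_{\bullet i}$, with the parents prescribed by $D_1$.

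\emph{The two marginals.} Given $A$, the variables $B_0$ and $(B_1,\dots,B_m)$ are independent and have their conditional laws under $Q$. So the marginal on $\W_1$ is $Q$, which is Markov to the path of $D_2$.

Since $\Ex_Q[\alpha]=0$, the law of $U$ is $\mu$, and the law of $A$ given $U=u$ is $Q(a)(1+\alpha f(u_q))$. Under this law, $\bar a$ has mean $\tau f(u_q)$. As $A_3\ci A_1\mid A_2$, the mean of $\nu$ is $\nu_0+\tau f(u_q)\sum_l\beta_l$. Substitute these means into $K$ and use $f(u_q)S_l=f(c_{l,q})S_l$. The mean of $K$ is then $S\cdot[\nu_0+(\tau/\eps)\sum_l\beta_lf(c_{l,q})]$. So the law of $(C,U,N)$ is
\[
\prod_l\mu(c_l)\cdot\Big[(1-m\eps)\mu(u)+\eps\sum_l\mathbf 1[u=c_l]\Big]\cdot\Big[\nu_0(n)+\frac\tau\eps\sum_l\beta_l(n)f(c_{l,q})\Big].
\]
Both brackets are flat kernels. The sum of the first over $u_i$ does not depend on $c_{\bullet i}$, and the sum of the second over $n_l$ does not depend on $c_{l,q}$. Lemma~\ref{lem:local} provides $L$ and $L'$, and with them a flat law on $\W_2$ that is Markov to the subgraph of $D_2$ on $\W_2$.

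\emph{The joint law.} Attach $(L,L')$ independently of $\W_1$ given $(C,U,N)$. The resulting law on $\W_1\cup\W_2$ is flat, so Lemma~\ref{lem:glue} provides the $\Lambda_{vw}$. Finally, make $\Lambda$ independent of $L$, $L'$ and the $\Lambda_{vw}$, given all the other variables. Choose $\eps$ small enough for the four values of $(X,O)$. The joint law is positive. It is Markov to $D_1$ and to $D_2$, because each DAG places the auxiliary variables of the other last, with all earlier vertices as parents. \qed

\subsection{Proof of Lemma~\ref{lem:embed}}
\paragraph{Construction}
Start from the vertex set $\U$ without edges, and add the vertices in the table below. Each new vertex receives an edge from each of its inputs and sends an edge to each of its outputs. Here $a\in\{1,2\}$, $u$ ranges over $\U\setminus\{X\}$, and $S^a$ is the set of all $S^a_u$.
\[
\begin{array}{c|l|l}
\text{vertex}&\text{inputs}&\text{outputs}\\\hline
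S^a_u&\Par(u,D_a)&u\\
Z_a&\U&S^a\\
Z_3&\U\cup S^2&Z_2\\
Z_4&\U\cup S^1\cup S^2\cup\{Z_2\}&Z_1,\ Z_3\\
Z_5&\U\cup S^1\cup S^2\cup\{Z_1,Z_2,Z_3\}&Z_4
\end{array}
\]
Add the edges $O\to X$ and $Z_4\to Z_5$. The only 2-cycle of the resulting graph $G$ is $Z_4\rightleftarrows Z_5$. Note that the only parents of $u\in\U\setminus\{X\}$ are $S^1_u$ and $S^2_u$.

\paragraph{Proof of (b)}
Start from a positive law on $\U$ that is Markov to $D_1$ and $D_2$ and makes $X$ and $O$ dependent. We add the new variables in the order of the table. Let $Z$ have inputs $\mathcal N$ and outputs $\mathcal F$. Let $\kappa$ be the channel that replaces each member of $\mathcal F$ by a uniform value with probability $\delta$, independently. For small $\delta>0$, it is invertible and its inverse is close to the identity. So
\[
P(\mathcal F\mid\mathcal N)=\sum_zr(z\mid\mathcal N)\,\kappa(\mathcal F\mid z)
\]
for a positive kernel $r$. Let $(Z,\mathcal F)$ have the law $r\kappa$ given $\mathcal N$, and let $Z$ be independent of the other existing variables given $\mathcal N\cup\mathcal F$. Then $P(Z,\mathcal F\mid\mathcal N)$ factorizes along the edges from $\mathcal N$ to $Z$ and from $Z$ to $\mathcal F$.

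By construction, $(S^1,Z_1)\ci(S^2,Z_2,Z_3)\mid\U$. The final law therefore equals both
\begin{align*}
&P(\U,S^1)\,P(Z_2,S^2\mid\U)\,P(Z_4,Z_1,Z_3\mid\U,S^1,S^2,Z_2)\,P(Z_5\mid\text{rest})\qquad\text{and}\\
&P(\U,S^2)\,P(Z_1,S^1\mid\U)\,P(Z_3,Z_2\mid\U,S^2)\,P(Z_5,Z_4\mid\text{rest}).
\end{align*}
Moreover, $P(\U,S^a)=P(X\mid\Par(X,D_a))\prod_uP(S^a_u,u\mid\Par(u,D_a))$. Each line thus gives a factorization along a subgraph of $G$. In the first, $X$ is a root. In the second, the only ancestors of $O$ are $O$ and $S^2_O$.

\paragraph{Proof of (a)}
We first record what happens when a vertex $z$ is summed out of a factorization. Let $c_1,\dots,c_r$ be its children in a topological order, and put $I_j=\sum_zk_zk_{c_1}\cdots k_{c_j}$, so that $I_0=1$. The marginal law has the kernel $I_j/I_{j-1}$ at $c_j$, for the same order, and all other kernels are unchanged. So only children of $z$ gain parents. Each new parent is a parent of $z$, a child of $z$, or a parent of such a child. The vertex $X$ is never a child of a vertex summed out below, so its kernels never change.

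Suppose that there is a conflict at $X$ for $(G,G)$. We remove the added vertices in three steps. Each step starts from a minimal conflict for the current pair of graphs, with vertex set $\W$ and DAGs $H_1,H_2$. The labels (i)--(iii) refer to Lemma~\ref{lem:rigid}, and vertices outside $\W$ are ignored.

\emph{Step 1: $Z_4$ and $Z_5$.} By (ii) and (iii), every sink of either DAG is the head of an edge that is reversed in the other. This edge lies on the unique 2-cycle. After exchanging the two factorizations if necessary, $Z_5$ is a sink of $H_1$ and $Z_4$ is a sink of $H_2$. Sum out $Z_5$ and then $Z_4$ in the first, and $Z_4$ and then $Z_5$ in the second. This gives a conflict for $(G'_1,G'_2)$, where $G'_2=G\setminus\{Z_4,Z_5\}$ and $G'_1$ is $G'_2$ with all edges into $Z_1$ and $Z_3$ added.

\emph{Step 2: $Z_1$, $Z_2$ and $Z_3$.} The vertices $Z_1$ and $Z_3$ have no common child in $G'_1$ and are not adjacent in $G'_2$. By (i), they are not adjacent in $H_1$. In both DAGs, then, the children of $Z_1$ lie in $S^1$, the only possible child of $Z_3$ is $Z_2$, and the other parents of these children lie in $\U$. So (i) applies to any pair formed by $Z_1$ or $Z_3$ and another vertex outside $\U$. This has two consequences:
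\begin{itemize}
\item an edge of $H_1$ that is not in $G$ is $Z_2\to Z_3$ or has the form $S^1_u\to Z_1$;
\item each edge $S^2_u\to Z_3$ lies in both DAGs or in neither.
\end{itemize}

Suppose that $S^a_u\in\W$ had no child other than $u$ in either DAG. Its possible parents lie in $\Par(u,D_a)\cup\{Z_a\}$, and none of them is $u$ or a parent of $u$. By (i), it would have the same parents in both DAGs, contrary to (iii). Hence each $S^1_u\in\W$ is a parent of $Z_1$ in $H_1$, and each $S^2_u\in\W$ is a parent of $Z_3$ in both DAGs. In particular, $Z_1$ has no child in $H_1$.

If $Z_3\notin\W$, then $S^2\cap\W=\emptyset$, and $Z_2\notin\W$ because it would be a common sink. If $Z_3\in\W$, then it is not a common sink, so $Z_3\to Z_2$ in some $H_j$. By acyclicity, $Z_2$ is a sink of $H_j$. By (ii) and (iii), an edge into $Z_2$ is reversed in the other DAG, and the only possible reversed edge is $Z_2\to Z_3$ in $H_1$. So $j=2$, the vertex $Z_2$ is a sink of $H_2$, and $Z_3$ is a sink of $H_1$.

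In the first factorization, sum out the sinks $Z_1$ and $Z_3$, and then $Z_2$. In the second, sum out the sink $Z_2$, then $Z_3$, which has become a sink, and then $Z_1$. This gives a conflict for $(G''_1,G''_2)$. With $b=3-a$, the graph $G''_a$ is the subgraph of $G$ on $\U\cup S^1\cup S^2$ with all edges from $\U\cup S^b$ into $S^b$ added.

\emph{Step 3: $S^1$ and $S^2$.} Let $s=S^a_u\in\W$ and $b=3-a$. The only possible child of $s$ in $H_a$ is $u$. In $H_b$, its children lie in $\{u\}\cup S^a$. If it has children in $S^a$, let $s'$ be the last of them. Since $s'$ is not a parent of $u$, the vertices $s$ and $s'$ have no common child in either DAG. They are adjacent in $H_b$ but not in $H_a$, which contradicts (i).

So $u$ is the only possible child of $s$ in either DAG. A possible parent of $s$ lies in $\U\cup S^a$, and is therefore not a parent of $u$. By (i), the parents of $s$ other than $u$ are the same in both DAGs. By (iii), one DAG contains $u\to s$, and it can only be $H_b$. Thus every vertex of $S^a\cap\W$ is a sink of $H_b$.

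In factorization $a$, sum out the sinks in $S^b$ and then the vertices of $S^a$. We obtain two factorizations of one law on $\W\cap\U$. In factorization $a$, each $u\ne X$ has its parents in $\Par(u,D_a)$. The kernels at $X$ differ, so $X$ is a root in one factorization and really depends on its parent $O$ in the other. Hence $X$ and $O$ are dependent. Since $O$ is a root in the second factorization and two roots are independent, $X$ is a root in the first. Add the missing vertices of $\U$ as independent uniform signs. This gives a positive distribution, Markov to $D_1$ and $D_2$, in which $X$ and $O$ are dependent, contrary to the hypothesis. \qed

\subsection{Proof of Theorem~\ref{thm:undec}}
Given a presentation, compute $G$ by Lemmas~\ref{lem:pair} and~\ref{lem:embed}. Let $\Gs$ be $G$ with a new vertex $Y$ and the edges $O\to Y$ and $Y\to Y$. It has exactly one 2-cycle.

If the presentation is null, there is no conflict at $X$ for $(G,G)$. Since $Y\notin\Scc(X)$, Lemma~\ref{lem:slice} shows that $P(y_t\mid do(x_{t-\gamma}))$ is identifiable.

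If it is finitely non-null, take the two factorizations of Lemma~\ref{lem:embed}(b), and use each of them independently in every time slice. Choose a value $x$ and a function $h$ with $|h|\le1$ such that $\Delta=\Ex[h(O)\mid X=x]-\Ex[h(O)]\ne0$. Let $Y_t$ be a sign with mean $(Y_{t-1}+h(O_t))/3$. The two models have the same distribution. Under $do(X_{t-\gamma}=x)$, the law of $O_{t-\gamma}$ is $P(o\mid x)$ in the first and $P(o)$ in the second. The two means of $Y_t$ thus differ by $3^{-\gamma-1}\Delta$. By Remark~\ref{rem:pad}, the effect is not identifiable.

An algorithm for identifiability would therefore separate the null presentations from the finitely non-null ones, contradicting the theorem of Gurevich and Lewis.

Finally, fix the sizes of the state spaces and two candidate FTCGs. The existence of positive kernels with equal distributions and different effects is then a first-order sentence over the reals, because the stationary law is determined by linear equations. Such sentences are decidable \citep{Tarski1951}. Running through all sizes and all pairs of candidates enumerates the non-identifiable instances. If the identifiable instances were also recursively enumerable, identifiability would be decidable. \qed

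\end{document}
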